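\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Newform Dedekind sums by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stucker, Vennos and Young attached a Dedekind sum to the Eisenstein series of two primitive non-trivial Dirichlet characters, and evaluated it as a finite sum of products of Bernoulli functions. We deduce this evaluation from two elementary integrals and a partial fraction identity, by comparing Fourier coefficients on a torus. The proof takes no limit at a cusp, uses no analytic continuation, and does not assume that the Eisenstein series is automorphic. A second partial fraction identity gives the reciprocity formula.
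\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and statement of result}
Fix primitive Dirichlet characters $\chi_1$ and $\chi_2$ whose conductors $q_1$ and $q_2$ exceed $1$, and suppose that $\chi_1\chi_2(-1)=1$. Writing $e(x)=\exp(2\pi i x)$, put
\begin{equation}\label{eq:f}
f_{\chi_1,\chi_2}(z)=\sum_{k,l\geq 1}\frac{\chi_1(l)\overline{\chi_2}(k)}{l}\,e(klz)
\end{equation}
for $z$ in the upper half plane $\HH$. Stucker, Vennos and Young \cite{SVY} arrive at this function through the completed weight zero newform Eisenstein series, whose value at $s=1$ is
\begin{equation}\label{eq:E}
E^*_{\chi_1,\chi_2}(z,1)=f_{\chi_1,\chi_2}(z)+\chi_2(-1)\overline{f_{\overline{\chi_1},\overline{\chi_2}}(z)}.
\end{equation}
Without its characters, \eqref{eq:f} would be $\pi i z/12-\log\eta(z)$, and its transformation law would involve the classical Dedekind sum.

For $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(q_1q_2)$ set $\psi(\gamma)=\chi_1(d)\overline{\chi_2}(d)$. We write $\tau(\chi)=\sum_{r \bmod q}\chi(r)e(r/q)$ for the Gauss sum of a character modulo $q$.

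\begin{definition}[\cite{SVY}]
The \emph{newform Dedekind sum} of $\gamma\in\Gamma_0(q_1q_2)$ is
\begin{equation}\label{eq:S}
S_{\chi_1,\chi_2}(\gamma)=\frac{\tau(\overline{\chi_1})}{\pi i}\big(f_{\chi_1,\chi_2}(\gamma z)-\psi(\gamma)f_{\chi_1,\chi_2}(z)\big).
\end{equation}
\end{definition}

Put $B_1(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $B_1(x)=0$ for $x\in\Z$. The purpose of this note is to give a simpler proof of the main theorem of \cite{SVY}. We also prove that \eqref{eq:S} is well defined, at no extra cost.

\begin{theorem}[{\cite[Theorem 1.2 and Lemma 2.1]{SVY}}]\label{thm:main}
For every $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(q_1q_2)$, the right side of \eqref{eq:S} does not depend on $z$. When $c\geq1$,
\begin{equation}\label{eq:main}
S_{\chi_1,\chi_2}(\gamma)=\sum_{j \bmod c}\ \sum_{r \bmod q_1}\overline{\chi_2}(j)\overline{\chi_1}(r)B_1\Big(\frac jc\Big)B_1\Big(\frac r{q_1}+\frac{aj}c\Big).
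\end{equation}
\end{theorem}

The reciprocity formula follows by the same method.

\begin{theorem}[{\cite[Theorem 1.3]{SVY}}]\label{thm:rec}
Suppose that $\gamma=(\begin{smallmatrix}a&b\\cq_1q_2&d\end{smallmatrix})$ lies in $\Gamma_0(q_1q_2)$, and put $\gamma'=(\begin{smallmatrix}d&-c\\-bq_1q_2&a\end{smallmatrix})$. Then $S_{\chi_1,\chi_2}(\gamma)=S_{\chi_2,\chi_1}(\gamma')$ for even characters, while for odd characters
\begin{equation*}
S_{\chi_1,\chi_2}(\gamma)+S_{\chi_2,\chi_1}(\gamma')=(1-\psi(\gamma))\frac{\tau(\overline{\chi_1})\tau(\overline{\chi_2})}{(\pi i)^2}L(1,\chi_1)L(1,\chi_2).
\end{equation*}
\end{theorem}

The idea is that one series,
\begin{equation}\label{eq:series}
\sum_{m,n\in\Z}\frac{\chi_1(m)\chi_2(n)}{m(n-mq_2z)},
\end{equation}
represents a multiple of $f_{\chi_1,\chi_2}(z)$ when $z\in\HH$, and a multiple of the finite sum in \eqref{eq:main} when $z=a/c$. After a unimodular change of $(m,n)$, Theorem \ref{thm:main} holds term by term. The obstacle is that \eqref{eq:series} does not converge absolutely. We therefore regard its terms as the Fourier coefficients of a function on $\R^2/\Z^2$, and take the value of that function at the origin as the sum. The characters keep the origin away from every discontinuity, and a unimodular change of variables fixes the origin. Thus no rearrangement has to be estimated.

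The proof in \cite{SVY}, which is modelled on work of Goldstein \cite{Goldstein}, starts from the automorphy, Fourier expansion and analytic continuation of the Eisenstein series. It then computes the limit of $f_{\chi_1,\chi_2}$ at the cusp $a/c$, justifies an interchange of limits by a uniform partial summation estimate, symmetrizes the result, and applies Berndt's formulas for character Bernoulli functions. Tranbarger \cite{Tranbarger} carries the method to higher weight, quoting \cite{SVY} for the present case. The other standard route to such formulas is the Mellin transform; see Stevens \cite[Chapter 2]{Stevens}, Nagasaka \cite{Nagasaka} for $\chi_1=\chi_2$, and the recent generalization of \cite{SVY} by Murakami \cite{Murakami}. It requires the analytic continuation of Dirichlet series, together with either automorphy or a functional equation. The proof below has none of these steps. Beyond integration, it uses only the uniqueness theorem for Fourier coefficients and the basic identity for Gauss sums.

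Several of the ideas come from earlier work. Applying partial fractions to conditionally convergent lattice sums is Eisenstein's method (see \cite{Weil}). The closest precedents for our algebra are Sczech's proof of the transformation formula for $\log\eta$ \cite{Sczech78} and his Eisenstein cocycle \cite{Sczech93}; in the latter the series are summed by a limiting process that depends on an auxiliary form. Iseki \cite{Iseki} used auxiliary real variables and Fourier expansions to study $\log \eta$, and the function in our Lemma \ref{lem:D} is a combination of Rademacher's shifted Dedekind sums \cite{Rademacher}. Working on a torus and then specializing to a torsion point is familiar from Eisenstein cohomology, as in Nori \cite{Nori} and in Xu's derivation of the classical period formulas \cite{Xu}. For Fourier methods in reciprocity laws with characters see He \cite{He}, and for another proof of Theorem \ref{thm:rec} see Isaacson \cite[Remark A.2]{Isaacson}. Our contribution is the observation that for two non-trivial characters, evaluation at the origin is enough to make the formal partial fraction argument a complete proof.

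Section \ref{sec:remarks} recovers the automorphy of \eqref{eq:E} as a consequence of Theorem \ref{thm:main}.

\section{Basic properties of the summation method}
Let $\T=\R/\Z$. For an integrable function $F$ on $\T^2$ or on $\T\times\R$, we write $\widehat F(m,\xi)$ for the integral of $F(x,y)e(-mx-\xi y)$ over its domain.

\begin{definition}
A function $A\colon\Z^2\to\C$ is \emph{summable} if $A=\widehat F$ for some integrable function $F$ on $\T^2$ that is continuous at $(0,0)$. In that case we put
\begin{equation*}
\sumstar_{m,n}A(m,n)=F(0,0).
\end{equation*}
\end{definition}

Every formula containing $\sum^*$ includes the assertion that the summand is summable.

\begin{lemma}\label{lem:sum}
The sum $\sum^*$ is well defined and linear. It is unchanged by a substitution $(m,n)\mapsto(m,n)M$ with $M\in SL_2(\Z)$.
\end{lemma}

\begin{proof}
Integrable functions on $\T^2$ with the same Fourier coefficients agree almost everywhere \cite[Chapter VII, \S1]{SteinWeiss}, and hence at any point where both are continuous. Linearity is clear. Finally, $\widehat F((m,n)M)$ is the $(m,n)$-th coefficient of $F\big(M^{-1}\binom xy\big)$, which is continuous at the origin with the same value as $F$.
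\end{proof}

For a primitive character $\chi$ modulo $q>1$, recall from \cite[Chapter 9]{Davenport} that $\tau(\overline\chi)\neq0$ and
\begin{equation}\label{eq:gauss}
\sum_{r \bmod q}\overline\chi(r)e(mr/q)=\tau(\overline\chi)\chi(m)\qquad\text{for all } m\in\Z.
\end{equation}
The function $B_1$ has mean zero, and integration by parts shows that its $m$-th Fourier coefficient is $-1/(2\pi i m)$ for $m\neq0$. Hence
\begin{equation}\label{eq:beta}
\beta_\chi(x):=\sum_{r \bmod q}\overline\chi(r)B_1\Big(x+\frac rq\Big)
\quad\text{has $m$-th Fourier coefficient}\quad
-\frac{\tau(\overline\chi)}{2\pi i}\,\frac{\chi(m)}{m}.
\end{equation}
Here and below, a term containing a vanishing character value is understood to be zero, whatever its denominator.

The next lemma is the usual unfolding step in Poisson summation with a character.

\begin{lemma}\label{lem:unfold}
Let $g$ be integrable on $\T\times\R$, and put $G(x,y)=\sum_{k\in\Z}\overline{\chi_2}(k)g(x,k+q_2y)$. This series converges absolutely almost everywhere, $G$ is integrable on $\T^2$, and
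\begin{equation*}
\widehat G(m,n)=\frac{\tau(\overline{\chi_2})\chi_2(n)}{q_2}\,\widehat g\Big(m,\frac n{q_2}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Substitute $t=k+q_2y$ in the integral of the $k$-th term, so that $e(-ny)=e(nk/q_2)e(-nt/q_2)$. As $k$ runs through a residue class modulo $q_2$, the intervals $[k,k+q_2)$ partition $\R$. Thus the $L^1$ norms of the terms have a finite sum, and the class of $k$ contributes $q_2^{-1}\overline{\chi_2}(k)e(nk/q_2)\widehat g(m,n/q_2)$. Add the classes using \eqref{eq:gauss}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Fix $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(q_1q_2)$, and set
\begin{equation*}
m'=am-\frac{c}{q_2}n,\qquad n'=dn-bq_2m,\qquad \kappa=\frac{\tau(\overline{\chi_1})\tau(\overline{\chi_2})}{(2\pi i)^2}.
\end{equation*}
The substitution $(m,n)\mapsto(m',n')$ lies in $SL_2(\Z)$. Since $m'\equiv am \pmod{q_1}$, $n'\equiv dn\pmod{q_2}$ and $ad\equiv1\pmod{q_1}$, we have
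\begin{equation}\label{eq:char}
\chi_1(m)\chi_2(n)=\psi(\gamma)\chi_1(m')\chi_2(n').
\end{equation}
If this number is non-zero then so are $m$, $n$, $m'$ and $n'$, because $q_1,q_2>1$.

We apply Lemma \ref{lem:unfold} twice, once for each side of \eqref{eq:main}.

\begin{lemma}\label{lem:f}
For $z\in\HH$,
\begin{equation*}
2f_{\chi_1,\chi_2}(z)=\frac{\tau(\overline{\chi_2})}{2\pi i}\sumstar_{m,n}\frac{\chi_1(m)\chi_2(n)}{m(n-mq_2z)}.
\end{equation*}
\end{lemma}

\begin{proof}
Take
\begin{equation*}
g(x,t)=\sum_{l\in\Z,\ lt>0}\frac{\chi_1(l)}{|l|}\,e\big(l(x+tz)\big).
\end{equation*}
The $l$-th term has $L^1$ norm at most $(2\pi l^2\im z)^{-1}$, so $g$ is integrable and may be integrated termwise:
\begin{equation*}
\widehat g(m,\xi)=\frac{\chi_1(m)}{|m|}\int_{mt>0}e\big((mz-\xi)t\big)\,dt=\frac{\chi_1(m)}{2\pi i\,m(\xi-mz)}.
\end{equation*}
By Lemma \ref{lem:unfold}, $G$ has the required Fourier coefficients. Since $\chi_2(0)=0$, for $|q_2y|\leq\frac12$ we have
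\begin{equation*}
G(x,y)=\sum_{kl>0}\frac{\chi_1(l)\overline{\chi_2}(k)}{|l|}\,e\big(lx+l(k+q_2y)z\big),
\end{equation*}
with terms bounded by $\exp(-\pi kl\im z)$. So $G$ is continuous at the origin, and $G(0,0)=(1+\chi_1\chi_2(-1))f_{\chi_1,\chi_2}(z)=2f_{\chi_1,\chi_2}(z)$.
\end{proof}

\begin{lemma}\label{lem:D}
For $c\geq1$, the right side of \eqref{eq:main} equals
\begin{equation*}
\kappa\sumstar_{m,n}\chi_1(m)\chi_2(n)\frac{-c/q_2}{mm'}.
\end{equation*}
\end{lemma}

\begin{proof}
Take $g(x,t)=B_1(t/c)\beta_{\chi_1}(x+at/c)$ for $0\leq t<c$, and $g(x,t)=0$ otherwise. Integrating first in $x$ by \eqref{eq:beta}, and noting that $\chi_1(m)\neq0$ forces $m'\neq0$, we get
\begin{equation*}
\widehat g\Big(m,\frac n{q_2}\Big)
=-\frac{\tau(\overline{\chi_1})\chi_1(m)}{2\pi i\,m}\int_0^cB_1\Big(\frac tc\Big)e\Big(\frac{m't}{c}\Big)dt
=\frac{\tau(\overline{\chi_1})\chi_1(m)}{(2\pi i)^2}\cdot\frac{-c}{mm'}.
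\end{equation*}
Again $G$ has the required Fourier coefficients. Both $\chi_2$ and $t\mapsto B_1(t/c)\beta_{\chi_1}(x+at/c)$ have period $c$, so
\begin{equation*}
G(x,y)=\sum_{j \bmod c}\ \sum_{r \bmod q_1}\overline{\chi_2}(j)\overline{\chi_1}(r)B_1\Big(\frac{j+q_2y}c\Big)B_1\Big(x+\frac r{q_1}+\frac{a(j+q_2y)}c\Big).
\end{equation*}
At the origin this is the right side of \eqref{eq:main}. If $\chi_2(j)\neq0$, then $j$ and $aj+rc/q_1$ are prime to $q_2$, hence not divisible by $c$. Thus in the terms that occur, neither argument of $B_1$ is an integer at the origin, and $G$ is continuous there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z\in\HH$, with no condition on $c$. The definitions of $m'$ and $n'$, together with $ad-bc=1$, give
\begin{equation*}
n-mq_2\,\gamma z=\frac{n'-m'q_2z}{cz+d},\qquad (cz+d)m'-m=-\frac c{q_2}(n'-m'q_2z).
\end{equation*}
Hence, whenever $mm'\neq0$,
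\begin{equation}\label{eq:pf}
\frac1{m(n-mq_2\,\gamma z)}-\frac1{m'(n'-m'q_2z)}=\frac{-c/q_2}{mm'}.
\end{equation}
Multiply by $\kappa\chi_1(m)\chi_2(n)$ and apply $\sum^*$. By Lemma \ref{lem:f}, the first fraction yields $\frac{\tau(\overline{\chi_1})}{\pi i}f_{\chi_1,\chi_2}(\gamma z)$. By \eqref{eq:char} and Lemmas \ref{lem:sum} and \ref{lem:f}, the second yields $\frac{\tau(\overline{\chi_1})}{\pi i}\psi(\gamma)f_{\chi_1,\chi_2}(z)$. Therefore
\begin{equation}\label{eq:Sstar}
S_{\chi_1,\chi_2}(\gamma)=\kappa\sumstar_{m,n}\chi_1(m)\chi_2(n)\frac{-c/q_2}{mm'}.
\end{equation}
The right side does not involve $z$, and for $c\geq1$ Lemma \ref{lem:D} turns it into \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}
The lower left entry of $\gamma$ is now called $cq_1q_2$, so that $m'=am-cq_1n$ and $n'=dn-bq_2m$. Apply \eqref{eq:Sstar} to $\gamma$, and also to $\gamma'$ with the characters interchanged. The constant $\kappa$ is the same in both. After the substitution $(m,n)\mapsto(n,-m)$ in the second sum, we obtain
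\begin{align*}
S_{\chi_1,\chi_2}(\gamma)&=\kappa\sumstar_{m,n}\chi_1(m)\chi_2(n)\frac{-cq_1}{mm'},\\
\chi_1(-1)S_{\chi_2,\chi_1}(\gamma')&=\kappa\sumstar_{m,n}\chi_1(m)\chi_2(n)\frac{bq_2}{nn'}.
\end{align*}
From $ad-bcq_1q_2=1$ we have $m'n'-mn=-cq_1nn'-bq_2mm'$, that is,
\begin{equation}\label{eq:pf2}
\frac{-cq_1}{mm'}-\frac{bq_2}{nn'}=\frac1{mn}-\frac1{m'n'}.
\end{equation}
The function $\beta_{\chi_1}(x)\beta_{\chi_2}(y)$ is continuous at the origin, and by \eqref{eq:beta} its Fourier coefficients are $\kappa\chi_1(m)\chi_2(n)/(mn)$. Multiplying \eqref{eq:pf2} by $\kappa\chi_1(m)\chi_2(n)$ and summing, with \eqref{eq:char} and Lemma \ref{lem:sum} for the last term, gives
\begin{equation*}
S_{\chi_1,\chi_2}(\gamma)-\chi_1(-1)S_{\chi_2,\chi_1}(\gamma')=(1-\psi(\gamma))\,\beta_{\chi_1}(0)\beta_{\chi_2}(0).
\end{equation*}
Finally, $\beta_\chi$ is differentiable at $0$, so the symmetric partial sums of its Fourier series converge there to $\beta_\chi(0)$. By \eqref{eq:beta}, this value is $0$ for even $\chi$ and $-\tau(\overline\chi)L(1,\chi)/(\pi i)$ for odd $\chi$. Both cases of Theorem \ref{thm:rec} follow. \qed

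\section{Remarks on the Eisenstein series}\label{sec:remarks}
We have used nothing about $f_{\chi_1,\chi_2}$ except the series \eqref{eq:f}, so the automorphy from which \cite{SVY} begins can now be deduced. Let $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(q_1q_2)$ with $c\geq1$. Since $B_1$ is real, \eqref{eq:main} shows that $\overline{S_{\overline{\chi_1},\overline{\chi_2}}(\gamma)}=S_{\chi_1,\chi_2}(\gamma)$. Also $\overline{\tau(\chi_1)}=\chi_1(-1)\tau(\overline{\chi_1})$. So \eqref{eq:E} and \eqref{eq:S} give
\begin{equation*}
E^*_{\chi_1,\chi_2}(\gamma z,1)-\psi(\gamma)E^*_{\chi_1,\chi_2}(z,1)
=\frac{\pi i}{\tau(\overline{\chi_1})}\big(1-\chi_1\chi_2(-1)\big)S_{\chi_1,\chi_2}(\gamma)=0.
\end{equation*}
For $c<0$ replace $\gamma$ by $-\gamma$, and for $c=0$ use periodicity. Likewise, differentiating \eqref{eq:S} gives $f'_{\chi_1,\chi_2}(\gamma z)=\psi(\gamma)(cz+d)^2f'_{\chi_1,\chi_2}(z)$. This is the transformation law of the holomorphic Eisenstein series of weight $2$ attached to $\chi_1$ and $\chi_2$.

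\begin{thebibliography}{99}

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{Goldstein} L. J. Goldstein, \emph{Dedekind sums for a Fuchsian group, I}, Nagoya Math. J. 50 (1973), 21--47.

\bibitem{He} Y. He, \emph{Reciprocity formulas for generalized Dedekind character sums}, arXiv:2610.39075.

\bibitem{Isaacson} B. Isaacson, \emph{Multiple Dedekind--Rademacher sums and Dedekind cotangent sums as the two cusps of one law for Kronecker's theta function}, arXiv:2612.36235.

\bibitem{Iseki} S. Iseki, \emph{The transformation formula for the Dedekind modular function and related functional equations}, Duke Math. J. 24 (1957), 653--662.

\bibitem{Murakami} Y. Murakami, \emph{Quantum modularity of signatures in TQFT and generalized Dedekind sums}, arXiv:2602.16159.

\bibitem{Nagasaka} C. Nagasaka, \emph{On generalized Dedekind sums attached to Dirichlet characters}, J. Number Theory 19 (1984), 374--383.

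\bibitem{Nori} M. V. Nori, \emph{Some Eisenstein cohomology classes for the integral unimodular group}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, 690--696.

\bibitem{Rademacher} H. Rademacher, \emph{Some remarks on certain generalized Dedekind sums}, Acta Arith. 9 (1964), 97--105.

\bibitem{Sczech78} R. Sczech, \emph{Ein einfacher Beweis der Transformationsformel f\"ur $\log\eta(z)$}, Math. Ann. 237 (1978), 161--166.

\bibitem{Sczech93} R. Sczech, \emph{Eisenstein group cocycles for $GL_n$ and values of $L$-functions}, Invent. Math. 113 (1993), 581--616.

\bibitem{SteinWeiss} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Stevens} G. Stevens, \emph{Arithmetic on Modular Curves}, Progress in Mathematics 20, Birkh\"auser, 1982.

\bibitem{SVY} T. Stucker, A. Vennos and M. P. Young, \emph{Dedekind sums arising from newform Eisenstein series}, Int. J. Number Theory 16 (2020), 2129--2139; arXiv:1907.01524.

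\bibitem{Tranbarger} P. Tranbarger, \emph{Higher weight generalized Dedekind sums}, arXiv:2512.17139.

\bibitem{Weil} A. Weil, \emph{Elliptic Functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem{Xu} P. Xu, \emph{Classical periods of Eisenstein series and Bernoulli polynomials in the equivariant cohomology of a torus}, arXiv:2408.00962.

\end{thebibliography}

\end{document}
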